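\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle_n}

\title[Breakdown for the damped attractive Euler--Riesz system]{Finite-time breakdown for the Euler system with attractive Riesz forces and arbitrarily strong damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the damped barotropic Euler equations with an attractive Riesz force on the torus. For mass-subcritical pressures, we prove that a global classical solution cannot approach a steady state with a vacuum region. The flow may be arbitrary in one dimension, arbitrary in two dimensions if $\gamma\ge3/2$, and is irrotational otherwise. As a consequence, all such solutions below an energy level independent of the damping break down in finite time. For adiabatic exponents $2\le\gamma\le3$, arbitrarily small smooth perturbations of the constant state break down just beyond the threshold of linear instability, however strong the damping. In the whole space, we show that undamped irrotational flows of negative energy break down when $1<\gamma<2$. This includes the three-dimensional gravitational Euler--Poisson system without symmetry.
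\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lifespan of smooth solutions to the damped Euler--Riesz system
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\T^d,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^\gamma=-\nu\rho u+\lambda\rho\nabla\Lambda^{\alpha-d}(\rho-1),
\end{aligned}
\end{equation}
with initial data
\begin{equation}\label{ini}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \rho_0>0,\qquad \int_{\T^d}\rho_0\,dx=1.
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, and $\Lambda=(-\Delta)^{1/2}$. The torus $\T^d=(\R/2\pi\Z)^d$, $d\ge1$, carries the normalized Lebesgue measure. On the torus we always assume
\begin{equation}\label{par}
\nu>0,\qquad \lambda>0,\qquad \max\{d-2,0\}\le\alpha<d,\qquad \gamma>1+\frac\alpha d .
\end{equation}
Thus the force is attractive, and its kernel ranges from the Coulomb one through the sub-Manev and super-Manev cases. The last condition is mass-subcriticality: the energy controls $\|\rho\|_{L^\gamma}$ and prevents concentration of mass. It holds for every $\gamma\ge2$.

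Choi, Jung, and Lee \cite{CJL} proved that \eqref{ER} has global smooth solutions near $(1,0)$, converging exponentially to this state, provided that $\lambda$ is small. This agrees with the usual role of friction in gas dynamics. Without interaction, damping prevents singularities for small data, though not for large data \cite{STW}. Sufficiently strong damping gives global smooth solutions even for large data in several isothermal models, including those with a small external potential \cite{CTZ} or a repulsive Poisson force \cite{CJ26}. Moreover, as $\nu\to\infty$, the system \eqref{ER} relaxes to an aggregation-diffusion equation \cite{ACC}.

It is therefore natural to ask whether the smallness of $\lambda$ is needed for global regularity, or only for convergence to the constant state. The growth rates $\varpi$ of the linearized system satisfy
\[
\varpi^2+\nu\varpi+\gamma|k|^2-\lambda|k|^{2+\alpha-d}=0,\qquad k\in\Z^d\setminus\{0\},
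\]
so $(1,0)$ is linearly unstable exactly when $\lambda>\gamma$. One might expect a strongly damped solution to leave this state and settle smoothly on another equilibrium. We show that it cannot do so if that equilibrium has a vacuum region, and we deduce finite-time breakdown from arbitrarily small data.

The known breakdown results for attractive forces with pressure are set in other regimes. Makino and Perthame \cite{MP} and Li and Wang \cite{LW} treat radial solutions of the Euler--Poisson system. Without symmetry, Wang \cite{Wang} and Choi and Jeong \cite{CJe22} use virial identities in $\R^d$. The virial identity turns negative energy into blow-up when $\alpha\ge2$ and $\gamma\le1+\alpha/d$. This excludes both \eqref{par} and three-dimensional gravity, where $\alpha=1$. See \cite{CCCY} for recent work on the stability and instability of Riesz stars. To our knowledge, neither breakdown from small data under arbitrarily strong damping nor a negative-energy criterion for non-symmetric three-dimensional gravitating flows with pressure was previously known.

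\subsection{Reformulations and notations}
We write $\int=\int_{\T^d}$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$, and we set
\[
s=\frac{d-\alpha}2\in(0,1],\qquad \gamma'=\frac\gamma{\gamma-1},\qquad h(\rho)=\gamma'\rho^{\gamma-1},\qquad \Psi=\Lambda^{-2s}(\rho-1),\qquad P=h(\rho)-\lambda\Psi.
\]
For classical solutions with $\rho>0$, the momentum equation is equivalent to
\begin{equation}\label{vel}
\pa_tu+u\cdot\nabla u+\nu u+\nabla P=0.
\end{equation}
The kinetic, internal, and total energies are
\[
K=\frac12\int\rho|u|^2dx,\qquad \Pi(\rho)=\frac1{\gamma-1}\int\rho^\gamma dx,\qquad \cE(\rho,u)=K+\Pi(\rho)-\Pi(1)-\frac\lambda2\int\rho\Psi\,dx,
\]
so that $\cE(1,0)=0$. We fix an integer $m>d/2+1$ and denote by $T_*$ the lifespan of the $H^m$ solution. The quadratic Wasserstein distance on $\T^d$ is $W_2$.

For a general steady state, $P$ need only be constant on each component of $\{\rho>0\}$. We single out the much smaller class
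\[
\cS:=\Big\{\rho\in\mathcal C(\T^d):\ \rho\ge0,\ \int\rho\,dx=1,\ P\text{ is constant on all of }\T^d\Big\},\qquad \cE_*:=\inf_{\rho\in\cS}\cE(\rho,0).
\]
Neither $\cS$ nor $\cE_*$ depends on $\nu$. By \eqref{vac} below, an element of $\cS$ cannot vanish on a nonempty open set. Our hypothesis on the initial velocity is
\begin{equation}\tag{H}\label{H}
\text{either }u_0\text{ is curl-free (automatic if $d=1$)},\qquad\text{or }d=2\text{ and }\gamma\ge\tfrac32 .
\end{equation}

\subsection{Main results}
The first theorem describes all global classical solutions. No smallness and no uniform-in-time bound is assumed.

\begin{theorem}\label{thm1}
Assume \eqref{par} and \eqref{H}, let $(\rho_0,u_0)\in H^m\times H^m$ satisfy \eqref{ini}, and suppose that $T_*=\infty$. Then $K(t)\to0$ as $t\to\infty$. Every sequence of times tending to infinity has a subsequence along which $\rho(t)$ converges in $L^\gamma$ to some $\rho_\infty\in\cS$, and $\cE(\rho,u)(t)$ decreases to $\cE(\rho_\infty,0)$.
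\end{theorem}

Since the energy does not increase, this is an obstruction to global existence.

\begin{theorem}\label{thm2}
Assume \eqref{par}. There are $C_*>0$ and, when $2<\gamma\le3$, $\delta>0$, depending only on $d,\alpha,\gamma$, with the following properties.
\begin{itemize}
\item[(a)] If $(\rho_0,u_0)\in H^m\times H^m$ satisfies \eqref{ini}, \eqref{H}, and $\cE(\rho_0,u_0)<\cE_*$, then $T_*<\infty$ for every $\nu>0$. We always have $-C_*\le\cE_*\le0$. Moreover, $\cE_*=0$ if $\gamma=2$, or if $2<\gamma\le3$ and $\gamma<\lambda<\gamma+\delta$.
\item[(b)] There are initial data with $T_*<\infty$, arbitrarily close to $(1,0)$ in $\mathcal C^\infty$, in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma=2$, $\lambda>2$, and $\nu>0$ is arbitrary;
\item[(ii)] $2<\gamma\le3$, $\gamma<k^{-2s}\lambda<\gamma+\delta$ for some $k\in\N$, and $\nu>0$ is arbitrary;
\item[(iii)] $\gamma$ and $\nu$ are arbitrary, and $\lambda\ge\lambda_0(d,\alpha,\gamma,\nu)$.
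\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
Case {\rm(i)} is the entire linearly unstable range: for all small $\e\ne0$, the datum $(1+\e\cos x_1,0)$ breaks down for every $\nu>0$. The intervals in {\rm(ii)} start at the threshold $\lambda=\gamma$ and cover a half-line. By {\rm(iii)}, the restriction on $\lambda$ in \cite[Theorem 1.1]{CJL} cannot be dropped for any parameters in \eqref{par}.
\end{remark}

\begin{remark}
If $d=1$, or if $d=2$ and $\gamma\ge3/2$, then {\rm(a)} gives an open set of data in $H^m$. Rotational data in dimensions $d\ge3$ are not covered. The proof does not identify the singularity or bound $T_*$. We expect a shock where dilute gas falls onto a dense clump, but we do not prove this.
\end{remark}

Our last result concerns an isolated body of gas, with weak damping or none. On $\R^d$ we take $\Psi=\Lambda^{\alpha-d}\rho$ and $\cE=K+\Pi(\rho)-\frac\lambda2\int_{\R^d}\rho\Psi\,dx$. A \emph{classical solution} on $[0,T)$ is a pair with $\rho\ge0$, $\rho_0\in L^1$, and
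\[
h(\rho),\,u\in\mathcal C^1([0,T)\times\R^d)\cap L^\infty_{\rm loc}([0,T);W^{1,\infty}(\R^d)),
\]
which satisfies the continuity equation and \eqref{vel} everywhere. Both positive and compactly supported densities are allowed. For $\gamma<2$, the class contains the usual solutions with $(\rho^{(\gamma-1)/2},u)\in H^m$.

\begin{theorem}\label{thm3}
Let $0<\alpha<d$, $1<\gamma<2$, and $\lambda>0$. There is $C_0=C_0(d,\alpha,\gamma)$ such that the following holds. Consider a classical solution on $[0,T)\times\R^d$ with curl-free $u_0$, mass $M$, and initial energy $\cE_0<0$. Put
\[
\tau:=C_0\,\lambda^{\frac1\alpha}M^{\frac2\alpha+\frac12}|\cE_0|^{-\frac1\alpha-\frac12}.
\]
If $0\le\nu\le1/(2\tau)$, then $T\le4\pi\tau$.
\end{theorem}

\begin{remark}
For $d=3$, $\alpha=1$, and $\nu=0$, this is the gravitational Euler--Poisson system. The bound $\tau\sim\lambda M^{5/2}|\cE_0|^{-3/2}$ is the dynamical time of the body. Lane--Emden stars are not classical solutions in the above sense, because they do not satisfy \eqref{vel} in the vacuum.
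\end{remark}

\subsection{Ideas and strategies of the proof}

\subsubsection{The obstruction}
A smooth irrotational flow $u=\nabla\phi$ satisfies Bernoulli's law
\[
\pa_t\phi+\nu\phi+\tfrac12|\nabla\phi|^2+P=0
\]
on the whole torus. This law carries no factor of $\rho$, so it retains information where the gas becomes dilute. It is convex in $\nabla\phi$, so it survives weak limits as an inequality. We obtain a function $F$, a limit of time averages of $-\nu\phi$, such that
\[
|\nabla F|^2\le2\nu^2(F-P)\quad\text{on }\T^d,\qquad F=P\quad\text{on }\{\rho_\infty>0\}.
\]
Suppose, in one dimension, that $P=0$ in a clump $\{x<0\}$ and $P=gx$ in the vacuum $\{x>0\}$, where $g>0$ is the surface gravity. Then $|F'|^2\le2\nu^2F$, and hence $gx\le F\le\nu^2x^2/2$. This fails near $x=0$ whatever the size of $\nu$. In general we use a Hopf barrier, which needs no regularity of the free boundary. Only test functions with nonzero gradient are used, a device familiar from \cite{JLM}.

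\subsubsection{Compactness}
The energy does not control $\nabla\phi$ near vacuum. We obtain this control from global existence itself, because $\int(\rho-1)\phi\,dx$ satisfies a Riccati inequality. This is in the spirit of Levine's concavity method \cite{Lev}. A two-point version of the same functional proves Theorem \ref{thm3}.

We also need strong convergence of $\rho$. For this we differentiate the Wasserstein distance twice, following Carrillo, Choi, and Tse \cite{CCT}, and use McCann's displacement convexity \cite{McC}. The Riesz force is too singular to be tested directly against an optimal map. We therefore transport a mixture of translates of $\rho$, chosen so that its pressure dominates the short-range attraction.

\subsection{Organization of paper}
Section \ref{sec2} collects the tools, and Section \ref{sec3} derives the bounds obeyed by global solutions. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5}, and \ref{sec6}, respectively. An estimate for the Riesz force is proved in Appendix \ref{appA}.

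\section{Preliminaries}\label{sec2}

\subsection{Local well-posedness}
By \cite{CJe22} and \cite[Theorem 2.1]{CJL}, data in $H^m$ satisfying \eqref{ini} generate a unique maximal solution
\[
(\rho,u)\in\mathcal C([0,T_*);H^m)\cap\mathcal C^1([0,T_*);H^{m-1}),\qquad\rho>0.
\]
If $T_*<\infty$, its $H^m$ norm is unbounded as $t\to T_*$. The solution satisfies
\begin{equation}\label{en}
\frac d{dt}\cE(\rho,u)=-2\nu K.
\end{equation}

For $q>2d/(2d-\alpha)$, the embedding $L^q\subset H^{-s}$ is compact. By \eqref{par} we may take $q=\gamma$. Therefore
\begin{equation}\label{emb}
\Lambda^{-2s}:L^\gamma\to L^{\gamma'}\ \text{ is compact},\qquad H^1\subset H^s\subset L^{\gamma'}.
\end{equation}
Taking instead $q$ close to $2d/(2d-\alpha)$ and interpolating with $\|\rho\|_1=1$, we get
\[
\int\rho\Psi\,dx\le C\|\rho\|_q^2\le C\|\rho\|_\gamma^{2\gamma'(1-1/q)},\qquad 2\gamma'(1-1/q)<\gamma.
\]
Together with \eqref{en}, this gives
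\begin{equation}\label{bd}
\sup_{t<T_*}\big(K(t)+\|\rho(t)\|_\gamma\big)+\int_0^{T_*}K(t)\,dt<\infty.
\end{equation}

\subsection{Useful inequalities}
We have $\Psi=G*\rho$, where the periodic Riesz kernel $G$ is even, is smooth away from $0$, belongs to $L^b$ for some $b>1$, and satisfies $|\nabla G(z)|\le C|z|^{-\alpha-1}$. For $\rho$ and $\xi$ of class $\mathcal C^1$, symmetrization gives
\begin{equation}\label{sym}
\int\rho\,\xi\cdot\nabla\Psi\,dx=\frac12\iint\nabla G(x-y)\cdot(\xi(x)-\xi(y))\rho(x)\rho(y)\,dxdy.
\end{equation}
For fixed $\xi$, the right-hand side is continuous in $\rho\in L^\gamma$ by Young's inequality.

If a bounded probability density $\rho$ vanishes near $x$, then $\Psi$ is smooth near $x$ and
\begin{equation}\label{vac}
\Delta\Psi(x)>0.
\end{equation}
Indeed, $\Delta\Psi(x)=1$ when $s=1$. When $s<1$, we have $\Delta\Psi(x)=-\Lambda^{2-2s}\rho(x)=c\int_{\R^d}\rho(y)|x-y|^{2s-d-2}dy$ with $c>0$.

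We use the following theorem of Cordero-Erausquin \cite{CE}. Let $\mu$ and $\sigma$ be positive H\"older continuous probability densities on $\T^d$. Then there is a convex $\theta\in\mathcal C^2(\R^d)$, with $\theta-|x|^2/2$ periodic, such that $\nabla\theta$ pushes $\mu$ forward to $\sigma$ and
\[
\sigma(\nabla\theta)\det\nabla^2\theta=\mu,\qquad W_2^2(\mu,\sigma)=\int|x-\nabla\theta|^2\mu\,dx.
\]
The arithmetic-geometric mean inequality and convexity give
\[
(\det\nabla^2\theta)^{1-\gamma}\ge(\Delta\theta/d)^{-d(\gamma-1)}\ge1-(\gamma-1)(\Delta\theta-d).
\]
Multiplying by $\mu^\gamma/(\gamma-1)$ and integrating, we obtain McCann's inequality
\begin{equation}\label{mcc}
\int\mu^\gamma\Delta\theta\,dx\ge d\int\mu^\gamma dx+\Pi(\mu)-\Pi(\sigma).
\end{equation}

The next lemma is proved in Appendix \ref{appA}. By \eqref{par}, the exponent $\beta:=2s-d(2-\gamma)_+$ is positive.

\begin{lemma}\label{lem:force}
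For each $r\in(0,1/2)$ there is an even probability density $\chi$ on $\T^d$ with the following property. Let $\rho$ be a $\mathcal C^1$ probability density, let $\theta\in\mathcal C^2(\R^d)$ be convex with $\theta-|x|^2/2$ periodic, and let $\xi=x-\nabla\theta$. Then
\[
\Big|\int\rho\,\xi\cdot\nabla\Psi\,dx\Big|\le C_1r^\beta\int(1+\Delta\theta)(1+\rho^\gamma*\chi)\,dx+C_1r^{-\alpha-1}\int\rho|\xi|\,dx,
\]
where $C_1$ depends only on $d,\alpha,\gamma$.
\end{lemma}

\section{A priori estimates}\label{sec3}

In this section and the next, $(\rho,u)$ is a global solution as in Theorem \ref{thm1}. Constants may depend on this solution and on the parameters, but not on time. We begin with the density.

\begin{lemma}\label{lem:W}
For each $\kappa\in(0,1)$ there are an even probability measure $\eta$ on $\T^d$ and a constant $C_\kappa$ with the following property. For every smooth positive probability density $\sigma$, the function $W(t):=W_2(\rho(t)*\eta,\sigma)$ satisfies
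\begin{equation}\label{W}
\frac12\frac{d^2}{dt^2}W^2\le\Pi(\sigma)-\Pi(\rho)+2K+C\kappa+C_\kappa W
\end{equation}
in the sense of distributions. Here $C$ is independent of $\kappa$ and $\sigma$.
\end{lemma}

\begin{proof}
Choose $r$ with $\lambda C_1r^\beta\le\kappa^2$, and let $\chi$ be given by Lemma \ref{lem:force}. Define
\[
\eta:=(1-\kappa)\sum_{k\ge0}\kappa^k\chi^{*k},\qquad\mu:=\rho*\eta,
\]
where $\chi^{*0}=\delta_0$. Since $\eta=(1-\kappa)\delta_0+\kappa\chi*\eta$, we have
\begin{equation}\label{mix}
\mu\ge(1-\kappa)\rho,\qquad\kappa\chi*\eta\le\eta.
\end{equation}

Fix $t_0$, let $\nabla\theta$ be the optimal map from $\mu(t_0)$ to $\sigma$, and put $\xi=x-\nabla\theta$. Let $X(t,x)$ be the flow of $u$ with $X(t_0,x)=x$. The image of $\rho(t_0)\otimes\eta$ under $(x,z)\mapsto(X(t,x)+z,\nabla\theta(x+z))$ is a coupling of $\mu(t)$ and $\sigma$. Hence
\[
\frac12W^2(t)\le g(t):=\frac12\iint|X(t,x)-x+\xi(x+z)|^2\rho(t_0,x)\,dx\,d\eta(z),
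\]
with equality at $t_0$. Writing $\xi^\eta=\xi*\eta$ and using \eqref{vel}, we find at $t_0$ that
\[
g''=2K-\nu\int\rho u\cdot\xi^\eta dx+\int\rho^\gamma\,\nabla\cdot\xi^\eta dx+\lambda\int\rho\,\xi^\eta\cdot\nabla\Psi\,dx=:2K+\mathsf I_1+\mathsf I_2+\mathsf I_3.
\]
Jensen's inequality gives $\int\rho|\xi^\eta|^2dx\le W^2$, so $\mathsf I_1\le CW$. Next,
\[
\mathsf I_2=d\int\rho^\gamma dx-\int(\rho^\gamma*\eta)\Delta\theta\,dx.
\]
The field $\xi^\eta$ is admissible in Lemma \ref{lem:force}, with $\Delta\theta*\eta$ in place of $\Delta\theta$. Using $\int\Delta\theta\,dx=d$, \eqref{bd}, and \eqref{mix}, we get
\[
\mathsf I_3\le C\kappa^2+\kappa^2\int(\rho^\gamma*\chi*\eta)\Delta\theta\,dx+C_\kappa W\le C\kappa^2+\kappa\int(\rho^\gamma*\eta)\Delta\theta\,dx+C_\kappa W.
\]
Since $\rho^\gamma*\eta\ge\mu^\gamma\ge(1-\kappa)^\gamma\rho^\gamma$, the inequality \eqref{mcc} yields
\begin{align*}
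\mathsf I_2+\mathsf I_3&\le d\int\rho^\gamma dx-(1-\kappa)\Big(d\int\mu^\gamma dx+\Pi(\mu)-\Pi(\sigma)\Big)+C\kappa^2+C_\kappa W\\
&\le\Pi(\sigma)-\Pi(\rho)+C\kappa+C_\kappa W.
\end{align*}

Let $b(t)$ be the continuous function on the right of \eqref{W}. We have shown that, at each $t_0$, $W^2/2$ is touched from above by a $\mathcal C^2$ function $g$ with $g''(t_0)\le b(t_0)$. Let $B''=b+\e$ with $\e>0$. Then $W^2/2-B$ minus an affine function has no interior local minimum, so $W^2/2-B$ is concave. Letting $\e\to0$ proves \eqref{W}.
\end{proof}

\begin{proposition}\label{prop:comp}
We have $K(t)\to0$. Every sequence $t_n\to\infty$ has a subsequence for which there are $\rho_\infty\in L^\gamma$ and $L_n\to\infty$ with
\begin{equation}\label{win}
\sup_{0\le t\le L_n}\|\rho(t_n+t)-\rho_\infty\|_\gamma\to0.
\end{equation}
Moreover, $\lim_{t\to\infty}\cE(\rho,u)(t)=\cE(\rho_\infty,0)$.
\end{proposition}

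\begin{proof}
By \eqref{bd}, we may assume that $\rho(t_n)\rightharpoonup\rho_\infty$ in $L^\gamma$. Following the flow, we have
\[
W_2^2(\rho(t_n+t),\rho(t_n))\le2t\int_{t_n}^\infty K\,dt'.
\]
Hence $\rho(t_n+t)\to\rho_\infty$ in $W_2$, uniformly for bounded $t\ge0$. By \eqref{bd} and \eqref{emb}, the interaction energy converges in the same way.

Fix $0\le\zeta\in\mathcal C_c^\infty(0,1)$ with $\int_0^1\zeta\,dt=1$. Apply Lemma \ref{lem:W} with $\sigma=e^{\e\Delta}(\rho_\infty*\eta)$. Then $\Pi(\sigma)\le\Pi(\rho_\infty)$ and
\[
\limsup_{n\to\infty}\sup_{0\le t\le1}W(t_n+t)\le C\sqrt\e.
\]
Test \eqref{W} with $\zeta(\cdot-t_n)$, and let $n\to\infty$, $\e\to0$, and $\kappa\to0$, in this order. We obtain
\[
\limsup_{n\to\infty}\int_0^1\zeta(t)\Pi(\rho(t_n+t))\,dt\le\Pi(\rho_\infty).
\]
Since $K$ is integrable and the energy is monotone, it follows that $\lim_{t\to\infty}\cE(\rho,u)(t)\le\cE(\rho_\infty,0)$. Evaluating the energy at $t_n$ gives
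\[
\limsup_{n\to\infty}\big(K(t_n)+\Pi(\rho(t_n))\big)\le\Pi(\rho_\infty).
\]
By lower semicontinuity, $K(t_n)\to0$ and $\|\rho(t_n)\|_\gamma\to\|\rho_\infty\|_\gamma$. Thus $\rho(t_n)\to\rho_\infty$ strongly, and the limit of the energy is $\cE(\rho_\infty,0)$.

The sequence was arbitrary, so $K(t)\to0$ and the orbit of $\rho$ is precompact in $L^\gamma$. The convergence in $W_2$ on bounded intervals therefore holds in $L^\gamma$. A diagonal argument gives $L_n$.
\end{proof}

We turn to the velocity. The vorticity allowed by \eqref{H} only produces decaying errors in Bernoulli's law.

\begin{lemma}\label{lem:bern}
We can write $u=\nabla\phi+v$ with $\nabla\cdot v=0$ and
\begin{equation}\label{bern}
\pa_t\phi+\nu\phi+\tfrac12|u|^2+P=\cR,\qquad\|v(t)\|_{2\gamma'}+\|\cR(t)\|_{\gamma'}\to0\quad\text{as }t\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Write $u\cdot\nabla u=\nabla|u|^2/2+\Omega$, and take the Helmholtz decomposition $u=\nabla\phi+v$. The gradient part of \eqref{vel} is the equation in \eqref{bern} with $\cR=-\Delta^{-1}\nabla\cdot\Omega$, up to a function of time. We remove that function by choosing the mean of $\phi$ suitably.

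If $u_0$ is curl-free, then so is $u(t)$. In this case $\cR=0$ and $v=e^{-\nu t}\int u_0\,dx$.

Now let $d=2$ and $\gamma\ge3/2$. The vorticity $\omega$ satisfies $\pa_t\omega+\nabla\cdot(\omega u)=-\nu\omega$, so $|\omega|\le Ce^{-\nu t}\rho$. Since $\Omega=\omega u^\perp$, we infer from \eqref{bd} that
\[
\|\omega\|_\gamma+\|\Omega\|_q\le Ce^{-\nu t},\qquad q=\frac{2\gamma}{\gamma+1}.
\]
We have $v=\nabla^\perp\Delta^{-1}\omega+\int u\,dx$ and $(\frac d{dt}+\nu)\int u\,dx=-\int\Omega\,dx$. Hence $v\to0$ in $W^{1,\gamma}$ and $\cR\to0$ in $W^{1,q}$. For $\gamma\ge3/2$, we have $W^{1,\gamma}\subset L^{2\gamma'}$ and $W^{1,q}\subset L^{2\gamma}\subset L^{\gamma'}$.
\end{proof}

\begin{proposition}\label{prop:phi}
The function $A(t):=\int\rho\phi\,dx$ is bounded and satisfies
\begin{equation}\label{A}
A'+\nu A=-\int\rho P\,dx+o(1)\qquad\text{as }t\to\infty.
\end{equation}
Moreover,
\begin{equation}\label{phi}
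\sup_{t\ge0}\int_t^{t+1}\|\phi\|_{H^1}^2\,dt'<\infty.
\end{equation}
\end{proposition}

\begin{proof}
The continuity equation and \eqref{bern} give
\[
A'+\nu A=-\int\rho P\,dx+K-\int\rho u\cdot v\,dx+\int\rho\cR\,dx.
\]
The last three terms tend to zero by Proposition \ref{prop:comp} and Lemma \ref{lem:bern}. The first is bounded by \eqref{emb} and \eqref{bd}. This proves the assertions on $A$.

Set $y:=\int(\rho-1)\phi\,dx$. Subtract the integral of \eqref{bern} from the preceding identity. Since $\|u\|_2\ge\|\nabla\phi\|_2$, we get
\begin{equation}\label{ric}
y'+\nu y\ge\tfrac12\|\nabla\phi\|_2^2-C.
\end{equation}
In particular, $y$ is bounded below. By \eqref{emb}, \eqref{bd}, and Poincar\'e's inequality, $|y|\le C\|\nabla\phi\|_2$. Therefore $y'\ge cy^2-C$ for some $c>0$. If $y$ ever exceeded $\sqrt{C/c}$, it would become infinite in finite time. The solution is global, so $y$ is bounded. Integrating \eqref{ric} over $(t,t+1)$ now bounds $\nabla\phi$, and $\int\phi\,dx=A-y$ is bounded as well.
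\end{proof}

\section{Large-time behavior of global solutions: proof of Theorem \ref{thm1}}\label{sec4}

By Proposition \ref{prop:comp}, it remains to show that $\rho_\infty\in\cS$. Let $\Psi_\infty$ and $P_\infty$ correspond to $\rho_\infty$, and let $S:=\{\rho_\infty>0\}$.

\begin{lemma}\label{lem:lim}
There is $F\in H^1(\T^d)$ such that
\begin{equation}\label{HJ}
|\nabla F|^2\le2\nu^2(F-P_\infty)\quad\text{a.e. in }\T^d,\qquad F=P_\infty\quad\text{a.e. in }S.
\end{equation}
Furthermore, for every smooth vector field $\xi$,
\begin{equation}\label{st}
\int\rho_\infty^\gamma\,\nabla\cdot\xi\,dx+\frac\lambda2\iint\nabla G(x-y)\cdot(\xi(x)-\xi(y))\rho_\infty(x)\rho_\infty(y)\,dxdy=0.
\end{equation}
\end{lemma}

\begin{proof}
With $\zeta$ as above, define $\av{f}:=\int_0^1\zeta(t)f(t_n+L_nt)\,dt$. By \eqref{phi}, $\av{\|\phi\|_{H^1}^2}$ is bounded. Hence, along a subsequence, $\av\phi\rightharpoonup\Phi$ in $H^1$. Integration by parts in time gives $\|\av{\pa_t\phi}\|_2\le C/L_n$. By \eqref{win} and \eqref{emb}, $P\to P_\infty$ in $L^{\gamma'}$, uniformly on $[t_n,t_n+L_n]$.

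Average \eqref{bern}, and use $\av{|u|^2}\ge|\nabla\av\phi+\av v|^2$. Weak lower semicontinuity yields
\[
\tfrac12|\nabla\Phi|^2+\nu\Phi+P_\infty\le0\quad\text{a.e.}
\]
Next, $\av{A'}\to0$, and $\av A\to\int\rho_\infty\Phi\,dx$ by \eqref{win} and $H^1\subset L^{\gamma'}$. Averaging \eqref{A} therefore gives
\[
\int\rho_\infty(\nu\Phi+P_\infty)\,dx=0.
\]
The integrand is nonpositive, so $\nu\Phi+P_\infty=0$ a.e. in $S$. Thus $F=-\nu\Phi$ satisfies \eqref{HJ}.

Finally, test the momentum equation with $\xi$ and average it. The terms containing $u$ vanish in the limit because $K\to0$. The others converge by \eqref{sym} and \eqref{win}, which proves \eqref{st}.
\end{proof}

\begin{lemma}\label{lem:cont}
After modification on a null set, $F$ is Lipschitz and $\rho_\infty$ is continuous.
\end{lemma}

\begin{proof}
Put $H:=F+\lambda\Psi_\infty$. Then \eqref{HJ} reads
\begin{equation}\label{HH}
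\frac{|\nabla F|^2}{2\nu^2}+h(\rho_\infty)\le H,\qquad h(\rho_\infty)=H\mathbf 1_S.
\end{equation}

\emph{Step 1: boundedness.} Initially $F,\Psi_\infty\in L^{\gamma'}$. Suppose that $F,\Psi_\infty\in L^a$ with $\gamma'\le a<\infty$. Then \eqref{HH} gives $\nabla F\in L^{2a}$ and $\rho_\infty\in L^{(\gamma-1)a}$. By Sobolev embedding, $F,\Psi_\infty\in L^b$ for every $b\in[1,\infty]$ with
\[
\frac1b>\max\Big\{\frac1{2a}-\frac1d,\ \frac1{(\gamma-1)a}-\frac{2s}d\Big\}.
\]
The right-hand side is at most $1/a-\min\{1,\beta\}/d$. After finitely many steps, $F$ and $\Psi_\infty$ are bounded. Hence $\rho_\infty$ is bounded, $F$ is Lipschitz, and $\Psi_\infty$ and $H$ are continuous.

\emph{Step 2: the pressure has vanishing mean oscillation.} By \eqref{st}, $\nabla\rho_\infty^\gamma=-\nabla\cdot\Sigma$, where
\[
\Sigma(x)=\frac\lambda2\int_0^1\int_{[-\pi,\pi]^d}\nabla G(z)\otimes z\ \rho_\infty(x+(1-a)z)\rho_\infty(x-az)\,dz\,da.
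\]
The kernel $\nabla G(z)\otimes z$ belongs to $L^b$ for some $b>1$, whose conjugate exponent $b'$ we may take larger than $d$. Replace $\rho_\infty$ by a mollification $\rho^\e$, and call the resulting smooth tensor $\Sigma^\e$. H\"older's inequality gives
\[
\|\Sigma-\Sigma^\e\|_\infty\le C\|\rho_\infty-\rho^\e\|_{b'}\int_0^1\big(a^{-d/b'}+(1-a)^{-d/b'}\big)da\to0.
\]
Up to a constant, $\rho_\infty^\gamma=-\Delta^{-1}\nabla\cdot\nabla\cdot\Sigma$. This operator preserves smoothness and maps $L^\infty$ to BMO. Hence the mean oscillation of $\rho_\infty^\gamma$ on balls tends uniformly to zero with the radius.

\emph{Step 3: continuity.} We argue as for integer-valued VMO functions \cite{BN}. Let $O$ be a component of the open set $\{H>0\}$. Suppose that $O\cap S$ and $O\setminus S$ both have positive measure. Join a density point of each by a path in $O$. For every small radius, some ball centered on this path is exactly half filled by $S$. Since $\rho_\infty^\gamma=(H/\gamma')^{\gamma'}\mathbf 1_S$ and $H$ is bounded below near the path, this contradicts Step 2.

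Thus, up to a null set, $S$ is a union of components of $\{H>0\}$. Since $H$ vanishes on their boundaries, $H\mathbf 1_S$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We must show that the continuous function $P_\infty$ is constant. We regard all functions as periodic on $\R^d$. By continuity, $F\ge P_\infty$ everywhere and $F=P_\infty$ on $\overline S$.

We first claim that if a $\mathcal C^1$ function $b$ touches $P_\infty$ from below at $x_1\in\overline S$, then $\nabla b(x_1)=0$. Indeed, $F(x_1)=b(x_1)$, so near $x_1$ we have
\[
F-P_\infty\le F-b\le C|x-x_1|.
\]
By \eqref{HJ}, $|\nabla F|\le C|x-x_1|^{1/2}$ a.e., and thus $F(x)=F(x_1)+O(|x-x_1|^{3/2})$. Since $b$ also touches $F$ from below at $x_1$, the claim follows.

Suppose that $P_\infty$ is not constant. Choose an open ball $B(x_*,R)$ in which $P_\infty>\min P_\infty$ and whose boundary contains a minimum point $x_0$ of $P_\infty$. On the annulus $R/2\le|x-x_*|\le2R$, consider
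\[
b(x):=\min P_\infty+\e\big(e^{-a|x-x_*|^2}-e^{-aR^2}\big).
\]
For $a>2d/R^2$, we have $\nabla b\ne0$ and $\Delta b>0$ there. For small $\e>0$, the function $P_\infty-b$ is positive on both boundary spheres, and it vanishes at $x_0$. It therefore has an interior minimum at some point $x_1$.

By the claim, applied to $b$ plus a constant, $x_1\notin\overline S$. Hence $\rho_\infty$ vanishes near $x_1$, and \eqref{vac} gives
\[
\Delta(P_\infty-b)(x_1)=-\lambda\Delta\Psi_\infty(x_1)-\Delta b(x_1)<0.
\]
This is impossible at a local minimum. Therefore $\rho_\infty\in\cS$.
\end{proof}

\section{Finite-time breakdown: proof of Theorem \ref{thm2}}\label{sec5}

We first estimate $\cE_*$. For $\rho\in\cS$, multiplying $P=\mathrm{const}$ by $\rho-1$ and integrating gives
\begin{equation}\label{ES}
\lambda\int\rho\Psi\,dx=\int(\rho-1)h(\rho)\,dx,\qquad
\cE(\rho,0)=\frac1{2(\gamma-1)}\int\big((2-\gamma)\rho^\gamma+\gamma\rho^{\gamma-1}-2\big)dx.
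\end{equation}

\begin{lemma}\label{lem:low}
If $\gamma\ge2$, every $\rho\in\cS$ satisfies $\rho\le B_0$, where $B_0=B_0(d,\alpha)$. For all $\gamma$ in \eqref{par}, we have $-C_*\le\cE_*\le0$, and $\cE_*=0$ when $\gamma=2$.
\end{lemma}

\begin{proof}
Let $\gamma\ge2$, $B=\max\rho=\rho(x_0)$, and $w=(\rho/B)^{\gamma-1}\le\rho/B$. Since $\rho\in\cS$, we have $\Lambda^{2s}w=a(\rho-1)/B$ for some $a>0$. The function $j(t):=(e^{-t\Lambda^{2s}/a}w)(x_0)$ therefore satisfies
\[
j(0)=1,\qquad-1\le j'\le-j+1/B.
\]
Hence $j(1/2)\ge1/2$ and $j(t)\le e^{-t}+1/B$.

The kernel $k_t$ of this semigroup on $\R^d$ is positive, self-similar, and radially decreasing. For $t\ge1/2$, it follows that
\[
k_t(x)=(2t)^{-d/2s}k_{1/2}\big((2t)^{-1/2s}x\big)\ge(2t)^{-d/2s}k_{1/2}(x).
\]
Thus $1/B\ge\frac12(2t)^{-d/2s}-e^{-t}$, and a large fixed $t$ gives $B\le B_0$.

The lower bound on $\cE_*$ follows from \eqref{ES}, directly if $\gamma\le2$ and through $\rho\le B_0$ otherwise. Since $1\in\cS$, we have $\cE_*\le0$. When $\gamma=2$, \eqref{ES} gives $\cE(\rho,0)=0$ for all $\rho\in\cS$.
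\end{proof}

Below we write $f=\rho-1$ and $N(f)=h(1+f)-h(1)-\gamma f$.

\begin{lemma}\label{lem:win}
If $2<\gamma\le3$, there is $\delta>0$ such that $\cE_*=0$ for $\gamma<\lambda<\gamma+\delta$.
\end{lemma}

\begin{proof}
Let $L=\gamma-\lambda\Lambda^{-2s}$, acting on functions of mean zero. The function
\[
Z(\rho):=\frac{\rho^\gamma-1}{\gamma-1}-h(1)f-\frac13\big(h(\rho)-h(1)\big)f-\frac\gamma6f^2
\]
satisfies $Z(1)=Z'(1)=0$. Also $3Z''=h'(\rho)-h'(1)-h''(\rho)f\ge0$, because $h'$ is concave. Thus $Z\ge0$. Integrating and using the first identity in \eqref{ES}, we find, for $\rho\in\cS$,
\begin{equation}\label{Lf}
\cE(\rho,0)\ge\frac16\int fLf\,dx,\qquad Lf+N(f)=\mathrm{const}.
\end{equation}

Suppose that there are elements of $\cS$ with negative energy along a sequence $\lambda\downarrow\gamma$. We omit the index. Split $f=f_1+f_\perp$ into the frequencies $|k|=1$ and $|k|>1$, and put $a=\|f_1\|_2$. On the first space, $L=\gamma-\lambda$. On the second, $c\le L\le\gamma$ for a fixed $c>0$. By \eqref{Lf},
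\[
c\|f_\perp\|_2^2<(\lambda-\gamma)a^2.
\]
In particular, $a>0$. By Lemma \ref{lem:low}, $f$ is uniformly bounded. A subsequence therefore converges in $L^2$ to a function $f_*$ with frequencies $|k|=1$, and $N(f_*)$ is constant. Now $f_*$ vanishes somewhere, while $N$ vanishes only at $0$. Hence $f_*=0$. It follows that $\Psi\to0$ uniformly. Since $h(\rho)-\lambda\Psi$ is constant, $f\to0$ uniformly as well.

We can now expand
\[
N(f)=b_2f^2+b_3f^3+O(f^4),\qquad b_2=\tfrac12\gamma(\gamma-2)>0,\qquad b_3=\tfrac16\gamma(\gamma-2)(\gamma-3)\le0.
\]
The equation $Lf_\perp=-N(f)_\perp$ first gives $\|f_\perp\|_2\le Ca^2+o(1)\|f_\perp\|_2$. Thus $\|f_\perp\|_2\le Ca^2$, and then
\[
f_\perp=-b_2L^{-1}(f_1^2)_\perp+o(a^2)\quad\text{in }L^2.
\]
The function $f_1^2$ is nonconstant and has no frequencies $|k|=1$. Hence $\int f_1^3dx=0$ and, by finite dimensionality, $\|(f_1^2)_\perp\|_2\ge ca^2$. Testing the equation in \eqref{Lf} with $f_1$, we obtain
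\[
0<(\lambda-\gamma)a^2=\int N(f)f_1\,dx=2b_2\int f_1^2f_\perp\,dx+b_3\int f_1^4\,dx+o(a^4)\le-ca^4+o(a^4).
\]
This is a contradiction.
\end{proof}

For general $\gamma$, we reach the level $-C_*$ along an unstable orbit of the constant state.

\begin{lemma}\label{lem:orb}
If $\lambda\ge\lambda_0(d,\alpha,\gamma,\nu)$, there is a smooth curl-free solution of \eqref{ER} on a half-line $(-\infty,t_1]$ which tends to $(1,0)$ in $\mathcal C^\infty$ as $t\to-\infty$ and has energy less than $-C_*$ at $t_1$.
\end{lemma}

\begin{proof}
Let $\varpi>0$ solve $\varpi^2+\nu\varpi=\lambda-\gamma$. Then $\lambda/\varpi^2\to1$ as $\lambda\to\infty$. With $z=e^{\varpi t}$ and $x=x_1$, we seek $\rho=1+f(z,x)$ and $u=\varpi w(z,x)e_1$. The system becomes
\begin{align*}
z\pa_zf+\pa_xw&=-\pa_x(fw),\\
(z\pa_z+\nu/\varpi)w+\varpi^{-2}\pa_x(\gamma-\lambda\Lambda^{-2s})f&=-\pa_x\big(w^2/2+\varpi^{-2}N(f)\big).
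\end{align*}
The linear part annihilates $z(\cos x,-\sin x)$. We work in the Banach algebra of real-valued series
\[
\sum_{n\ge1}\sum_{|k|\le n}a_{nk}z^ne^{ikx},\qquad\text{with norm}\quad\sum_{n,k}|a_{nk}|\e^n.
\]

The right-hand sides contain only modes with $n\ge2$ and $k\ne0$. On such a mode, the linear part is a $2\times2$ matrix with entries $O(n)$ and determinant
\[
n(n+\nu/\varpi)+\varpi^{-2}\big(\gamma k^2-\lambda|k|^{2-2s}\big)\ge\big(1-2^{-2s}\lambda\varpi^{-2}\big)n^2\ge cn^2
\]
for large $\lambda$. Its inverse is $O(1/n)$, which compensates for $\pa_x$. It is thus enough to solve
\[
(f,w)=z(\cos x,-\sin x)+\mathcal M\big(fw,\ w^2/2+\varpi^{-2}N(f)\big),
\]
where $\mathcal M$ is a linear operator, bounded uniformly in $\e$ and in large $\lambda$. The function $N$ is analytic and quadratic at $0$. For a small $\e$ independent of $\lambda$, the contraction principle gives a solution within distance $C\e^2$ of $z(\cos x,-\sin x)$.

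Since $|k|\le n$, this solution is smooth for $z<\e$ and tends to zero in $\mathcal C^\infty$ as $z\to0$. For $\e/4\le z\le\e/2$, a time interval of length $(\log2)/\varpi$, we have $K\ge c\varpi^2\e^2$. By \eqref{en}, the energy at $z=\e/2$ is at most $-c\nu\varpi\e^2$. This is less than $-C_*$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $T_*=\infty$, Theorem \ref{thm1} gives $\cE(\rho_0,u_0)\ge\cE(\rho_\infty,0)\ge\cE_*$. Together with Lemmas \ref{lem:low} and \ref{lem:win}, this proves (a).

For $\lambda>\gamma$ and small $\e\ne0$, we have
\[
\cE(1+\e\cos x_1,0)=\tfrac14(\gamma-\lambda)\e^2+O(\e^4)<0.
\]
This proves (i), and (ii) for $k=1$. If $(\rho,u)$ solves \eqref{ER} with parameters $(k^{-2s}\lambda,\nu/k)$, then $(\rho,u)(kt,kx)$ solves it with parameters $(\lambda,\nu)$. This gives (ii) for every $k$.

For (iii), take as initial datum the solution of Lemma \ref{lem:orb} at a sufficiently negative time. By uniqueness, it evolves to a curl-free state with energy below $\cE_*$, to which (a) applies.
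\end{proof}

\section{Negative energy in the whole space: proof of Theorem \ref{thm3}}\label{sec6}

In this section, integrals are taken over $\R^d$, and $V:=\frac\lambda2\int\rho\Psi\,dx$. On compact time intervals, $\rho$ is bounded in $L^1\cap W^{1,\infty}$ and $\Psi$ is bounded in $W^{1,\infty}$. Mass conservation and \eqref{en} therefore hold. By Kelvin's theorem, $u=\nabla\phi$, and
\[
\pa_t\phi+\nu\phi+\tfrac12|u|^2+P\quad\text{is independent of }x.
\]

For $R>0$ to be chosen, let $\eta_R$ be the law of $z=r\omega$, where $r$ is uniform in $(0,R)$ and $\omega$ is independent of $r$ and uniform on the unit sphere. Define
\[
Q:=\iint\rho(x)\big(\phi(x)-\phi(x+z)\big)\,d\eta_R(z)\,dx,\qquad D:=\iint\rho(x)|u(x+z)-u(x)|^2\,d\eta_R(z)\,dx.
\]
We have
\[
\phi(x+r\omega)-\phi(x)=r\omega\cdot u(x)+\int_0^r\omega\cdot\big(u(x+r'\omega)-u(x)\big)\,dr',
\]
and the first term has mean zero in $\omega$. The Cauchy--Schwarz inequality then gives
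\begin{equation}\label{QD}
Q^2\le R^2MD.
\end{equation}

Along a particle path, the derivative of $\phi(x)-\phi(x+z)$ equals
\[
\tfrac12|u(x+z)-u(x)|^2-\nu\big(\phi(x)-\phi(x+z)\big)-P(x)+P(x+z).
\]
Integrating and using $h\ge0$, we obtain
\begin{equation}\label{Q}
Q'+\nu Q\ge\frac D2+2V-\gamma\Pi(\rho)-\lambda\int(\rho*\eta_R)\Psi\,dx.
\end{equation}
The energy inequality gives $\Pi(\rho)\le V-|\cE_0|$, and so
\[
2V-\gamma\Pi(\rho)\ge(2-\gamma)V+|\cE_0|.
\]

The measure $\eta_1$ has an integrable density. Hence there is $a=a(d,\gamma)$ such that $|\widehat{\eta_1}(k)|\le(2-\gamma)/2$ for $|k|\ge a$. Split the frequencies at $|k|=a/R$, and use $|\widehat\rho|\le M$ on the low ones. This yields
\[
\lambda\int(\rho*\eta_R)\Psi\,dx=c\lambda\int|\widehat\rho(k)|^2\,\widehat{\eta_1}(Rk)\,|k|^{\alpha-d}dk\le(2-\gamma)V+C\lambda M^2R^{-\alpha}.
\]
Choose $R$ so that $C\lambda M^2R^{-\alpha}=|\cE_0|/2$. Then \eqref{QD} and \eqref{Q} imply
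\[
Q'+\nu Q\ge\frac{Q^2}{2R^2M}+\frac{|\cE_0|}2.
\]
The number $\tau:=R\sqrt{M/|\cE_0|}$ has the form stated in the theorem. For $\nu\le1/(2\tau)$, the function $Y:=Q/(R\sqrt{M|\cE_0|})$ satisfies
\[
Y'\ge\frac{1+Y^2}{2\tau}-\nu Y\ge\frac{1+Y^2}{4\tau}.
\]
Thus $(\arctan Y)'\ge1/(4\tau)$ on $[0,T)$, and $T\le4\pi\tau$. \qed

\appendix
\section{Proof of Lemma \ref{lem:force}}\label{appA}

We first show that, for $|y-x|\le\ell$,
\begin{equation}\label{cvx}
|\xi(x)-\xi(y)|\le C\ell^{1-d}\int_{B(x,3\ell)}(1+\Delta\theta)\,dw.
\end{equation}
Let $\tilde\theta\ge0$ be $\theta$ minus its tangent plane at $x$, and let $J(t)$ be the mean of $\tilde\theta$ over $\pa B(x,t)$. The function $J$ is convex and $J(0)=0$. Therefore
\[
J(3\ell)\le3\ell J'(3\ell)=C\ell^{2-d}\int_{B(x,3\ell)}\Delta\theta\,dw.
\]
Since $\tilde\theta$ is nonnegative and subharmonic, Poisson's formula gives $\tilde\theta\le CJ(3\ell)$ on $B(x,2\ell)$. Convexity then gives $|\nabla\tilde\theta|\le CJ(3\ell)/\ell$ on $B(x,\ell)$, and \eqref{cvx} follows.

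In \eqref{sym}, the region $|x-y|>r$ contributes at most $Cr^{-\alpha-1}\int\rho|\xi|\,dx$. For $j\ge0$, let $r_j=2^{-j}r$, and let $\chi_j$ be the uniform probability density on $B(0,4r_j)$. If $|x-y|\le r_j$ and $w\in B(x,3r_j)$, then $x,y\in B(w,4r_j)$. By \eqref{cvx} and Fubini's theorem, the region $r_{j+1}<|x-y|\le r_j$ thus contributes at most
\[
Cr_j^{2s}\int(1+\Delta\theta)(\rho*\chi_j)^2\,dw.
\]
Since $\rho*\chi_j\le Cr_j^{-d}$, Jensen's inequality gives
\[
r_j^{2s}(\rho*\chi_j)^2\le Cr_j^\beta\,(1+\rho^\gamma*\chi_j)
\]
in both cases $\gamma\le2$ and $\gamma>2$. Summing over $j$ proves the lemma with $\chi=(1-2^{-\beta})\sum_{j\ge0}2^{-j\beta}\chi_j$. \qed

\end{document}
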